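\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mloc}{M_{\textup{loc}}(A)}
\newcommand{\Mloc}[1]{M_{\textup{loc}}({#1})}
\newcommand{\Mlocit}[2]{M_{\textup{loc}}^{(#2)}({#1})}
\newcommand{\prima}{\textup{Prim}(A)}
\newcommand{\dist}{\operatorname{dist}}

\def\C*{{\sl C*}-algebra}
\def\Cs*{{\sl C*}-subalgebra}
\def\AW*{{\sl AW*}-algebra}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\theoremstyle{remark}
\newtheorem{exem}[lem]{\bf Example}
\newtheorem{remark}[lem]{Remark}

\title[Injective local multiplier algebras]{When is the local multiplier algebra of a \textsl{C*}-algebra injective?}
\author{Claude}
\date{Autonomous unpublished manuscript}

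\begin{document}

\begin{abstract}
We solve Frank and Paulsen's problem of deciding when the local multiplier algebra equals the injective envelope, or the
regular monotone completion, for all \C*s whose primitive spectrum has a countable $\pi$-base; for separable \C*s we solve
it for every iterated local multiplier algebra as well.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

\noindent
Having shown that the local multiplier algebra $\mloc$ of a \C* $A$ lies inside the injective envelope $I(A)$,
Frank and Paulsen asked in \cite[Section~4]{FP} for a characterisation of those $A$ for which $\mloc$ is equal to $I(A)$,
or at least to the regular monotone completion~$\ol A$. Equality with $I(A)$ holds if $A$ is commutative~\cite{Frank} and,
by a theorem of Gogi\'c~\cite{Gog}, whenever all irreducible representations of $A$ are finite dimensional.
It also holds if $A$ has an essential ideal of compact operators; see~\cite{FP} and~\cite{AF}, where the latter condition is shown
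to describe the separable \C*s whose injective envelope is a von Neumann algebra.
Equality fails as soon as $\Mloc\mloc\ne\mloc$, hence for the examples in \cite{AM06}, \cite{AM08} and~\cite{AFM09},
and for the large class of tensor products found by Ara and Mathieu in \cite[Theorem~3.7]{AM11}.
To our knowledge, no necessary and sufficient condition has been available, even for separable \C*s of type~I.

We shall give such a condition for every \C* whose primitive spectrum has a countable $\pi$-base, a class which includes all separable
and all simple \C*s. By Theorem~\ref{thm:main}, $\mloc=I(A)$ if and only if $A$ has an essential ideal $J_0\oplus J_1$,
where $J_0$ is a direct sum of algebras of the form $C_0(X,M_n)$ and the ordinary multiplier algebra $M(J_1)$ is already injective.
The same statement holds for $\ol A$, with `monotone complete' in place of `injective'.
Thus it is only on the homogeneous part of $A$ that the direct limit defining $\mloc$ can create injectivity.
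If $A$ is separable then $J_1$ must be an algebra of compact operators, so the two versions of the problem
have the same, explicit, answer (Corollary~\ref{cor:separable}).

The method comes from the proof of \cite[Theorem~3.3]{AM11}. For $A=C_0(X)\otimes B$, Ara and Mathieu choose a central
projection $z_n$ with a jump in the $n$th basic open subset of~$X$, and attach it to the $n$th of a sequence of orthogonal
slices $p_{2n}$ of an approximate identity of~$B$. Since the slices keep the jumps apart, the element $\sum_n z_np_{2n}$ of $I(A)$
is far from continuous on every dense open set. A general \C* offers neither the tensor factor nor the central projections.
In Section~\ref{sect:first} we therefore argue by contradiction and find the slices in $\mloc$ itself, while Riesz's lemma provides
a substitute for the jumps.

In Section~\ref{sect:higher} the construction is repeated inside each slice, along a tree, in order to deal with all
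iterates of $\mloc$ at once. Somerset~\cite{Som} proved that the second local multiplier algebra of a separable postliminal \C*
is its regular completion; see~\cite{AFM12} for a related result on continuous trace algebras.
We obtain a strong converse: if a separable \C* has no essential postliminal ideal, then none of its iterated local multiplier algebras,
finite or transfinite, is even an \AW* (Theorem~\ref{thm:tower}).

Without a countability assumption we solve the problem only after stabilisation by a sufficiently large algebra of compact operators
(Corollary~\ref{cor:stable}). Example~\ref{exam:egorov} shows that Theorem~\ref{thm:main} itself does not extend to all \C*s.

\section{Preliminaries}\label{sect:prelims}

\noindent
Ideals are closed and two-sided, $J^\perp$ is the annihilator of an ideal~$J$, and direct sums are $c_0$-sums.
A \C* is \textit{elementary\/} if it is isomorphic to the compact operators $K(H)$ on some Hilbert space.
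A \textit{$\pi$-base\/} for $A$ is a family of non-zero ideals such that every non-zero ideal of $A$ contains one of them; the
corresponding open sets form a $\pi$-base of $\prima$ in the topological sense. The members of a $\pi$-base which lie in an ideal $J$
form a $\pi$-base for~$J$. A separable \C* has a countable $\pi$-base because its primitive spectrum is second countable.

By definition, $\mloc$ is the closure of the upward directed union of the algebras $M(I)$, where $I$ runs through the
essential ideals of~$A$. We take the following facts from \cite[Section~2.3]{AM03}. One has $\Mloc I=\mloc$ for every essential ideal~$I$,
\[
M_{\textup{loc}}\Bigl(\bigoplus_i A_i\Bigr)=\prod_i\Mloc{A_i},\qquad \Mloc{M_n(A)}=M_n(\mloc),
\]
and $\Mloc N=N$ for every \AW*~$N$. For an arbitrary ideal $J$ of $A$ we regard $M(J)$ as a direct summand of
$M(J\oplus J^\perp)\subseteq\mloc$ and write $z_J$ for its identity. This is a central projection with $z_J\mloc=\Mloc J$.
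As a multiplier of an ideal restricts to each smaller ideal,
\begin{equation}\label{eq:restrict}
z_JM(I)\subseteq M(J)\qquad\text{whenever $I$ is essential and $J\subseteq I$.}
\end{equation}

For injective envelopes and regular monotone completions we refer to \cite{Ham79} and~\cite{Ham81}.
Injective \C*s are monotone complete, and monotone complete \C*s are \AW*s. Each of these three classes is closed under direct products
and direct summands. By \cite[Corollary~4.3]{FP}, $\mloc\subseteq I(A)$. Every \C* $B$ with $A\subseteq B\subseteq I(A)$ satisfies $I(B)=I(A)$
\cite[Proposition~2.14]{AM08}, and it equals $I(A)$ if it is injective. The algebra $\ol A$ is the monotone closure of $A$
in $I(A)$, and it contains $\mloc$; see \cite{Frank} or \cite[Section~1]{AF}. Since a monotone complete \C* is monotone closed in its injective
envelope~\cite{Ham81}, it follows that
\begin{equation}\label{eq:translate}
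\begin{split}
\mloc=I(A)\quad&\Longleftrightarrow\quad\mloc\text{ is injective},\\
\mloc=\ol A\quad&\Longleftrightarrow\quad\mloc\text{ is monotone complete}.
\end{split}
\end{equation}

The first lemma is well known; compare \cite[Lemma~2.3.2]{AM03} for the case $B=\mloc$.

\begin{lem}\label{lem:intersect}
Let\/ $B$ be a \Cs* of\/ $I(A)$ containing\/ $A$, and let\/ $J$ be a non-zero ideal of\/~$B$. Then\/ $J\cap A\ne0$.
If\/ $J$ is essential in\/ $B$ then\/ $J\cap A$ is essential in\/~$A$.
\end{lem}
\begin{proof}
Suppose that $J\cap A=0$. As $A$ is essential in $A+\CC1$, the quotient map $B+\CC1\to(B+\CC1)/J$ is injective on $A+\CC1$.
Represent the quotient faithfully on a Hilbert space and extend this map to a unital completely positive map on $I(A)$.
The extension is isometric, because $I(A)$ is an essential extension of $A+\CC1$ \cite{Ham79}. This forces $J=0$.

Now let $J$ be essential and suppose that the annihilator $L$ of $J\cap A$ in $A$ is non-zero. The unitary $2z_L-1$ commutes with~$A$, so
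it is central in $I(A)$ by rigidity. Hence $J\cap z_LI(A)$ is an ideal of~$B$, and it contains $JL\ne0$.
By the first part, there is a non-zero $a\in J\cap A$ with $z_La=a$. This is impossible, since $J\cap A\subseteq L^\perp$.
\end{proof}

All our infinite sums will be formed by means of the next observation.

\begin{lem}\label{lem:sum}
Let\/ $(r_\lambda)$ be a family of mutually orthogonal projections in an \AW*\/~$N$, and let\/ $x_\lambda\in r_\lambda Nr_\lambda$ be self-adjoint
contractions. There is a self-adjoint contraction\/ $x\in N$ such that\/ $r_\lambda xr_\lambda=x_\lambda$ for all\/~$\lambda$.
\end{lem}
\begin{proof}
The elements $r_\lambda$ and $x_\lambda$ all commute, so they lie in a maximal abelian \Cs* of~$N$. This has the form $C(\Delta)$ with $\Delta$
compact and extremally disconnected. The $r_\lambda$ correspond to disjoint clopen subsets of~$\Delta$, and the $x_\lambda$ define a continuous
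function from the union of these sets into $[-1,1]$. Such a function on an open subset of an extremally disconnected space
extends to a continuous function $x\colon\Delta\to[-1,1]$.
\end{proof}

Let us call a projection $e$ in a unital \C* \textit{matricial\/} if $e=e_{11}$ for a finite system of matrix units $(e_{ij})$ in the algebra
with $\sum_ie_{ii}=1$. Projections of this kind will serve as our slices.

\begin{lem}\label{lem:halving}
Let\/ $N$ be a non-zero \AW* without a non-zero direct summand of the form\/ $C(\Delta,M_n)$. Then\/ $N$ contains an infinite sequence of mutually
orthogonal matricial projections.
\end{lem}
\begin{proof}
A finite \AW* of type~I is a product of algebras $C(\Delta,M_n)$, so $N$ is the direct sum of an algebra of type~II$_1$ and a properly infinite
one, either of which may be absent. Its identity is therefore the sum of two equivalent projections; see \cite[\S\S\,15--19]{Ber} for these facts.
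Thus $N\cong M_2\otimes N_1$, where $N_1$ is an \AW* which again satisfies the hypothesis.
Iterating, we obtain compatible decompositions $N\cong M_2^{\otimes n}\otimes N_n$, and the projections
$e_{22}^{\otimes(n-1)}\otimes e_{11}\otimes1$, $n\in\NN$, are as required.
\end{proof}

We also need to know that multiplier algebras of separable, or stable, \C*s are seldom \AW*s.

\begin{lem}\label{lem:dual}
A \C*\/ $J$ is a direct sum of elementary \C*s in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $J$ is separable and\/ $M(J)$ is an \AW*;
\item $M(J\otimes K(H))$ is an \AW* for some infinite-dimensional Hilbert space\/~$H$.
\end{enumerate}
\end{lem}
\begin{proof}
In both cases $M(J)$ is an \AW*, since in~(ii) it is a corner of $M(J\otimes K(H))$. Hence $J$ is the closed linear span of its projections,
and $pJp=pM(J)p$ is an \AW* for each projection $p\in J$. It suffices to show that every such $pJp$ is finite dimensional.
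For then $J$ is generated by projections $q$ with $qJq=\CC q$; each of these generates an elementary ideal, and distinct elementary ideals
are orthogonal.

If $pJp$ is infinite dimensional, it contains mutually orthogonal non-zero projections $p_n$, $n\geq2$.
In case~(i), Lemma~\ref{lem:sum} with $x_n\in\{0,p_n\}$ yields uncountably many elements of $pJp$ at mutual distance at least~$1$,
contrary to separability. In case~(ii), let $(e_{ij})$ be the matrix units given by an orthonormal sequence in~$H$.
Apply Lemma~\ref{lem:sum} to $r_n=p_n\otimes(e_{11}+e_{nn})$ and $x_n=p_n\otimes(e_{1n}+e_{n1})$. The resulting multiplier $x$ satisfies
\[
\|(1\otimes e_{nn})\,x\,(p\otimes e_{11})\|\geq\|(p_n\otimes e_{nn})\,x\,(p_n\otimes e_{11})\|=\|p_n\otimes e_{n1}\|=1
\]
for all $n\geq2$. But the left-hand side tends to~$0$, as $x(p\otimes e_{11})\in J\otimes K(H)$.
\end{proof}

\section{The first local multiplier algebra}\label{sect:first}

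\noindent
If $M(J)\ne\Mloc J$ for every non-zero ideal $J$ of~$A$, then each member of a $\pi$-base supports an element which is far from being a
multiplier. Our plan is to move these elements into orthogonal slices and to add them up. The sum will be far from $M(I)$ for every
essential ideal~$I$, which no element of $\mloc$ can be.

\begin{prop}\label{prop:key}
Let\/ $A$ be a non-zero \C* with a $\pi$-base\/ $(J_\lambda)_{\lambda\in\Lambda}$. Suppose that\/ $\mloc$ is an \AW* containing a family\/
$(e_\lambda)_{\lambda\in\Lambda}$ of mutually orthogonal matricial projections. Then\/ $M(J)=\Mloc J$ for some non-zero ideal\/ $J$ of\/~$A$.
\end{prop}
\begin{proof}
Put $N=\mloc$ and $\delta=1/10$, and suppose that there is no such ideal.

Fix $\lambda\in\Lambda$ and matrix units $(e_{ij})_{i,j=1}^n$ in $N$ with $e_{11}=e_\lambda$ and $\sum_ie_{ii}=1$.
Matrix units in the closure of a directed union of \Cs*s can be approximated by matrix units from one of these subalgebras
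\cite[Section~III.3]{Dav}. Hence there are an essential ideal $I_\lambda$ and matrix units $(f_{ij})$ in $M(I_\lambda)$
such that $\|f_{ij}-e_{ij}\|<\delta/n$ for all $i,j$. The projection $\sum_if_{ii}$ is within distance $\delta$ of~$1$, so it equals~$1$. Set
\[
f_\lambda=f_{11},\qquad K_\lambda=J_\lambda\cap I_\lambda,\qquad z_\lambda=z_{K_\lambda},\qquad B_\lambda=M(K_\lambda).
\]
As $K_\lambda\ne0$, our assumption says that $B_\lambda$ is a proper \Cs* of $z_\lambda N$. By~\eqref{eq:restrict}, it contains all the elements
$z_\lambda f_{ij}$. Each $y\in z_\lambda N$ can be written as
\[
y=\sum_{i,j=1}^n(z_\lambda f_{i1})\,(f_{1i}\,y\,f_{j1})\,(z_\lambda f_{1j}),
\]
where the middle factors belong to $z_\lambda f_\lambda Nf_\lambda$. Consequently, $f_\lambda B_\lambda f_\lambda$ is a proper \Cs* of
$z_\lambda f_\lambda Nf_\lambda$. Riesz's lemma, applied to the self-adjoint parts, gives a self-adjoint $y_\lambda\in z_\lambda f_\lambda Nf_\lambda$
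of norm one whose distance from $(f_\lambda B_\lambda f_\lambda)_{sa}$ is at least~$1/2$. The real-linear contraction
$b\mapsto\frac12f_\lambda(b+b^*)f_\lambda$ of $N$ fixes $y_\lambda$ and maps $B_\lambda$ into $(f_\lambda B_\lambda f_\lambda)_{sa}$. Therefore
\begin{equation}\label{eq:far}
\dist(y_\lambda,B_\lambda)\geq1/2.
\end{equation}

Having made these choices for all~$\lambda$, we use Lemma~\ref{lem:sum} to find a contraction $x\in N$ with
\[
e_\lambda xe_\lambda=e_\lambda y_\lambda e_\lambda\qquad(\lambda\in\Lambda).
\]
Since $x\in\mloc$, there are an essential ideal $I$ and a contraction $m\in M(I)$ such that $\|x-m\|<\delta$.
Choose $\lambda$ with $J_\lambda\subseteq I$. From $\|e_\lambda-f_\lambda\|<\delta$ and $y_\lambda=f_\lambda y_\lambda f_\lambda$ we obtain
\begin{equation*}
\begin{split}
\|f_\lambda mf_\lambda-y_\lambda\|
 &\leq\|f_\lambda mf_\lambda-e_\lambda me_\lambda\|+\|e_\lambda(m-x)e_\lambda\|
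       +\|e_\lambda y_\lambda e_\lambda-f_\lambda y_\lambda f_\lambda\|\\
 &<2\delta+\delta+2\delta=1/2.
\end{split}
\end{equation*}
Multiplication by $z_\lambda$ gives $\|z_\lambda f_\lambda mf_\lambda-y_\lambda\|<1/2$. However, $K_\lambda\subseteq I$, so
$z_\lambda m\in B_\lambda$ by~\eqref{eq:restrict}, and thus $z_\lambda f_\lambda mf_\lambda\in B_\lambda$. This contradicts~\eqref{eq:far}.
\end{proof}

In view of~\eqref{eq:translate}, the following theorem answers both parts of Frank and Paulsen's question.

\begin{theor}\label{thm:main}
Let\/ $A$ be a \C* with a countable $\pi$-base. Let\/ $\mathcal P$ be the class of injective \C*s, the class of monotone complete \C*s,
or the class of \AW*s. Then\/ $\mloc\in\mathcal P$ if and only if\/ $A$ has an essential ideal\/ $J_0\oplus J_1$ such that
\begin{enumerate}[\rm(i)]
\item $J_0$ is a direct sum of algebras\/ $C_0(X_i,M_{n_i})$, with\/ $X_i$ locally compact Hausdorff and\/ $n_i\in\NN$;
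\item $M(J_1)\in\mathcal P$.
\end{enumerate}
Either summand may be zero. In this situation,\/ $\mloc=I(J_0)\oplus M(J_1)$.
\end{theor}
\begin{proof}
Suppose that there is such an ideal. The local multiplier algebra of a commutative \C* is injective~\cite{Frank}, so
$\Mloc{J_0}=\prod_iM_{n_i}\bigl(\Mloc{C_0(X_i)}\bigr)$ is injective and equal to $I(J_0)$; this is also a case of the theorem in~\cite{Gog}.
As $M(J_1)$ is an \AW*, $\Mloc{J_1}=\Mloc{M(J_1)}=M(J_1)$. Hence $\mloc=I(J_0)\oplus M(J_1)\in\mathcal P$.

Conversely, let $\mloc\in\mathcal P$. Take a maximal family of mutually orthogonal non-zero ideals of $A$ of the form $C_0(X,M_n)$, and let $J_0$
be its direct sum. Consider a non-zero ideal $L\subseteq J_0^\perp$. The algebra $\Mloc L=z_L\mloc$ is an \AW*.
Suppose it had a non-zero direct summand $C(\Delta,M_n)$. By Lemma~\ref{lem:intersect}, this would meet $L$ in a non-zero ideal, all of whose
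irreducible representations have dimension at most~$n$. Those of the largest occurring dimension $k$ form an open subset of the spectrum
\cite[3.6.3]{Dix} and so determine a $k$-homogeneous ideal. Homogeneous \C*s are locally trivial \cite[Theorem~3.2]{Fell},
whence $L$ would contain a non-zero ideal $C_0(X,M_k)$, contrary to maximality.

Lemma~\ref{lem:halving} therefore applies to $\Mloc L$. Since $L$ has a countable $\pi$-base, Proposition~\ref{prop:key} shows that $L$ contains a
non-zero ideal $J$ with $M(J)=\Mloc J$. Choose a maximal family $(L_i)$ of mutually orthogonal non-zero ideals of $J_0^\perp$ with this property,
and put $J_1=\bigoplus_iL_i$. As $L$ was arbitrary, $J_1$ is essential in $J_0^\perp$, and so $J_0\oplus J_1$ is essential in~$A$. Finally,
\[
M(J_1)=\prod_iM(L_i)=\prod_i\Mloc{L_i}=\Mloc{J_1}
\]
is a direct summand of $\mloc$ and hence belongs to~$\mathcal P$.
\end{proof}

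In the separable case the three classes lead to the same list of algebras.

\begin{corol}\label{cor:separable}
For a separable \C*\/ $A$, the following conditions are equivalent.
\begin{enumerate}[\rm(a)]
\item $\mloc=I(A)$.
\item $\mloc=\ol A$.
\item $\mloc$ is an \AW*.
\item $A$ has an essential ideal which is a direct sum of algebras each of which is isomorphic to\/ $K(\ell^2)$ or to some\/ $C_0(X,M_n)$.
\end{enumerate}
\end{corol}
\begin{proof}
The implications (a)${}\Rightarrow{}$(b)${}\Rightarrow{}$(c) follow from~\eqref{eq:translate}. If (c) holds, the ideal $J_1$ in
Theorem~\ref{thm:main} is a direct sum of separable elementary \C*s by Lemma~\ref{lem:dual}~(i), which gives~(d).
The multiplier algebra of a direct sum of copies of $K(\ell^2)$ is a product of copies of $B(\ell^2)$ and thus injective.
Hence (d) implies~(a), again by Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:prime}
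If $A$ is also prime, the sum in~(d) has a single, elementary, summand. Thus the algebras with $K(H)\subseteq A\subseteq B(H)$
considered in~\cite{FP} are the only separable prime \C*s satisfying $\mloc=I(A)$, or $\mloc=\ol A$.
\end{remark}

Countability entered the proof of Theorem~\ref{thm:main} only because Lemma~\ref{lem:halving} supplies no more than a sequence of slices.
Stabilisation supplies as many as we wish, and this gives a result for arbitrary \C*s.

\begin{corol}\label{cor:stable}
Let\/ $A$ be any \C*, and let\/ $H$ be an infinite-dimensional Hilbert space such that\/ $A$ has a $\pi$-base of cardinality at most\/ $\dim H$.
The following conditions are equivalent.
\begin{enumerate}[\rm(a)]
\item $\Mloc{A\otimes K(H)}=I(A\otimes K(H))$.
\item $\Mloc{A\otimes K(H)}$ is an \AW*.
\item $A$ has an essential ideal which is a direct sum of elementary \C*s.
\end{enumerate}
\end{corol}
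\begin{proof}
The map $J\mapsto J\otimes K(H)$ identifies the ideal lattices of $A$ and of $A\otimes K(H)$. If (c) holds, $\Mloc{A\otimes K(H)}$ is therefore a
product of type~I factors, which yields~(a); and (a) implies~(b).

Assume~(b), and let $L$ be a non-zero ideal of~$A$. The \AW* $\Mloc{L\otimes K(H)}$ contains $B(H)$ as a unital subalgebra.
As $H\cong H\otimes H$, there are $\dim H$ mutually orthogonal projections in $B(H)$ each of which is equivalent to its complement, hence matricial.
By Proposition~\ref{prop:key}, $L$ contains a non-zero ideal $J$ such that $M(J\otimes K(H))$ equals the \AW* $\Mloc{J\otimes K(H)}$.
By Lemma~\ref{lem:dual}~(ii), $L$ contains an elementary ideal. The sum of all elementary ideals of $A$, which is direct, is thus essential.
\end{proof}

Neither the countability in Theorem~\ref{thm:main} nor the bound on the $\pi$-base in Corollary~\ref{cor:stable} can be omitted, as a
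standard application of Egorov's theorem shows.

\begin{exem}\label{exam:egorov}
Let $A=L^\infty[0,1]\otimes K(\ell^2)$, and let $N$ be the injective von Neumann algebra $L^\infty[0,1]\,\ol\otimes\,B(\ell^2)$.
Denote by $P_n$ the projection onto the first $n$ coordinates of~$\ell^2$. Given $y\in N$, viewed as a bounded measurable operator field,
the functions
\[
g_n(t)=\sum_{k=1}^\infty2^{-k}\bigl(\|(1-P_n)y(t)P_k\|+\|(1-P_n)y(t)^*P_k\|\bigr)
\]
tend to $0$ pointwise. By Egorov's theorem, $[0,1]$ is, up to a null set, a disjoint union of measurable sets $S_j$ on each of which the convergence is
uniform. Then $y(\chi_{S_j}\otimes P_k)$ and $y^*(\chi_{S_j}\otimes P_k)$ belong to $A$ for all $j$ and~$k$, so $y$ is a multiplier of the essential
ideal $\bigoplus_j\chi_{S_j}A$. These ideals are weakly dense in~$N$, and we obtain embeddings $A\subseteq N\subseteq\mloc$.
Since $N$ is injective, $N=\mloc=I(A)$.

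On the other hand, every non-zero ideal of $A$ has the form $J\otimes K(\ell^2)$, where $J$ has no minimal projections.
It has no finite-dimensional irreducible representation and, by Lemma~\ref{lem:dual}~(ii), its multiplier algebra is not an \AW*.
\end{exem}

\section{The higher local multiplier algebras}\label{sect:higher}

\noindent
Put $\Mlocit A0=A$ and $\Mlocit A{\alpha+1}=\Mloc{\Mlocit A\alpha}$, and for a limit ordinal $\alpha$ let $\Mlocit A\alpha$ be the closure of the union
of the preceding algebras. By the facts recalled in Section~\ref{sect:prelims}, all of these are \Cs*s of $I(A)$.
When $\mloc$ falls short of~$\ol A$, one may hope that some later member of this tower reaches it. We now determine when this happens
for separable~$A$.

A \C* is \textit{antiliminal\/} if it has no non-zero commutative hereditary \Cs*. This property passes to hereditary \Cs*s.
Every \C* $A$ has a largest postliminal ideal~$P$, and $A/P$ is antiliminal \cite[6.2.7]{Ped79}; hence so is $P^\perp$.
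In an antiliminal \C* the slices can be found inside the ideals themselves.

\begin{lem}\label{lem:slices}
Let\/ $D$ be an antiliminal \C*, and let\/ $(L_k)_{k\geq0}$ be a sequence of non-zero ideals of\/~$D$. There are mutually orthogonal positive
elements\/ $d_k\in L_k$ of norm one.
\end{lem}
\begin{proof}
Call a hereditary \Cs* of $D$ \textit{large\/} if it has non-zero intersection with every non-zero ideal of~$D$. We claim that, if $C$ is large and
$L$ is a non-zero ideal of~$D$, there are a positive $d\in C\cap L$ of norm one and a large $C'\subseteq C$ with $dC'=0$.
The lemma follows by applying this to $L_0,L_1,\dots$ in turn, starting from $C=D$.

The hereditary \Cs* $C\cap L$ is non-zero and hence not commutative. It therefore contains an element $w$ of norm one with $w^2=0$
\cite[2.12.21]{Dix}. Let $K$ be the ideal of $C$ generated by~$w$, and let $K^\perp$ be its annihilator in~$C$. Put $d=w^*w$ and
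\[
C'=\ol{ww^*Cww^*}\oplus K^\perp.
\]
Then $dC'=0$, and $C'$ is hereditary in $K\oplus K^\perp$, hence in~$D$. Let $L'$ be a non-zero ideal of~$D$, so that $C\cap L'$ is a non-zero ideal
of~$C$. If $aw\ne0$ for some $a\in C\cap L'$, then $ww^*a^*aww^*$ is a non-zero element of $C'\cap L'$. Otherwise
$C\cap L'\subseteq K^\perp\subseteq C'$. Thus $C'$ is large.
\end{proof}

Compressing a multiplier of an ideal to a slice inside that ideal takes us one step down the tower. This is the reason why a tree of slices
can control the whole tower.

\begin{prop}\label{prop:tree}
Let\/ $A$ be a non-zero antiliminal \C* with a countable $\pi$-base. If\/ $\Mlocit A\alpha$ is an \AW* for some ordinal\/~$\alpha$, then
there is a non-zero projection\/ $p\in A$ such that\/ $pAp$ is an \AW*.
\end{prop}
\begin{proof}
Put $N=\Mlocit A\alpha$, let $(J_n)$ be a countable $\pi$-base for~$A$, and suppose that there is no such projection. Then
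\begin{equation}\label{eq:proper}
\ol{hAh}\ne\ol{hNh}\qquad(0\ne h\in A_+).
\end{equation}
Indeed, $\ol{hNh}$ contains a non-zero projection $p$ and with it $pNp$, so that equality would give $p\in A$ and $pAp=pNp$.

For each finite sequence $\sigma$ of positive integers we define a non-zero hereditary \Cs* $D_\sigma$ of~$A$, beginning with $D_\emptyset=A$.
Given $D_\sigma$, put $L_0=D_\sigma$ and list the non-zero ideals of the form $D_\sigma\cap J_n$ as $L_1,L_2,\dots$, with repetitions if necessary.
There is at least one, because every non-zero ideal of $A$ inside the ideal generated by $D_\sigma$ meets $D_\sigma$ non-trivially.
Take $d_k\in L_k$ as in Lemma~\ref{lem:slices}. Writing $\sigma k$ for $\sigma$ followed by $k\geq1$, set
\[
h_\sigma=d_0,\qquad c_{\sigma k}=\min(2d_k,1),\qquad D_{\sigma k}=\ol{(d_k-\tfrac12)_+\,A\,(d_k-\tfrac12)_+}.
\]
These objects have the following properties.
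\begin{enumerate}[(1)]
\item $h_\sigma\in D_\sigma$, $D_{\sigma k}\subseteq D_\sigma$, and $c_{\sigma k}u=uc_{\sigma k}=u$ for all $u\in D_{\sigma k}$.
\item The elements $h_\sigma$ are mutually orthogonal.
\item For every $\sigma$ and every essential ideal $I$ of $A$ there is $k$ with $c_{\sigma k}\in I$.
\end{enumerate}
Here (1) is clear, and (2) follows from (1) since $h_\sigma,D_{\sigma1},D_{\sigma2},\dots$ are mutually orthogonal for each~$\sigma$.
As for~(3), the intersection of $I$ with the ideal generated by $D_\sigma$ is non-zero and so contains some~$J_n$. Then $D_\sigma\cap J_n$ is non-zero,
hence equal to some $L_k$ with $k\geq1$, and $c_{\sigma k}\in L_k\subseteq I$.

By~\eqref{eq:proper} and Riesz's lemma, applied to self-adjoint parts as before, there are self-adjoint elements
$y_\sigma\in\ol{h_\sigma Nh_\sigma}$ of norm one such that
\begin{equation}\label{eq:far-two}
\dist\bigl(y_\sigma,\ol{h_\sigma Ah_\sigma}\bigr)\geq1/2.
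\end{equation}
The range projections $r_\sigma$ of the $h_\sigma$ in $N$ are mutually orthogonal by~(2). Lemma~\ref{lem:sum} gives $x\in N$ with
$r_\sigma xr_\sigma=y_\sigma$ for all~$\sigma$. Consider the contractive seminorms
\[
\rho_\sigma(y)=\sup\{\|uyu\|\mid u\in D_\sigma,\ 0\leq u\leq1\}\qquad(y\in N).
\]
We shall prove by induction on $\beta\leq\alpha$ that
\begin{equation}\label{eq:induction}
\rho_\sigma(x-m)\geq1/2\qquad\text{for all $\sigma$ and all $m\in\Mlocit A\beta$.}
\end{equation}
Taking $\beta=\alpha$ and $m=x$ then gives the desired contradiction.

Let $\beta=0$ and $m\in A$. Put $u_j=h_\sigma^{1/j}\in D_\sigma$. Then $u_jxu_j=u_jy_\sigma u_j\to y_\sigma$ in norm, while
$u_jmu_j\in\ol{h_\sigma Ah_\sigma}$. So \eqref{eq:induction} follows from~\eqref{eq:far-two}.
The set of all $m\in N$ such that $\rho_\sigma(x-m)\geq1/2$ for every $\sigma$ is norm closed, which takes care of limit ordinals.

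For the same reason, in passing from $\beta$ to $\beta+1\leq\alpha$ we may assume that $m\in M(J)$ for an essential ideal $J$ of $\Mlocit A\beta$.
By Lemma~\ref{lem:intersect}, $J\cap A$ is essential in~$A$. Given~$\sigma$, property~(3) yields $k$ such that $c=c_{\sigma k}$ lies in~$J$.
Then $cmc\in J\subseteq\Mlocit A\beta$. By (1) and the induction hypothesis at the node $\sigma k$,
\[
\rho_\sigma(x-m)\geq\rho_{\sigma k}(x-m)=\rho_{\sigma k}(x-cmc)\geq1/2.\qedhere
\]
\end{proof}

Together with Somerset's theorem, this decides the matter for separable \C*s.

\begin{theor}\label{thm:tower}
For a separable \C*\/ $A$, the following conditions are equivalent.
\begin{enumerate}[\rm(a)]
\item $\Mlocit A2=\ol A=I(A)$.
\item $\Mlocit A\alpha$ is an \AW* for some ordinal\/~$\alpha$.
\item $A$ has an essential postliminal ideal.
\end{enumerate}
\end{theor}
\begin{proof}
Let $P$ be the largest postliminal ideal of~$A$. Somerset \cite[Theorem~2.8]{Som} showed that the second local multiplier algebra of a separable
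postliminal \C* is its regular completion, and this is injective by \cite[Theorem~6.6 and Proposition~5.2]{Ham81}.
If $P$ is essential, then $\Mlocit A2=\Mlocit P2$, $\ol A=\ol P$ and $I(A)=I(P)$; see \cite[Section~1]{AF} for the last two identities.
Thus (c) implies~(a), which in turn implies~(b).

Assume~(b). Since an \AW* is its own local multiplier algebra, we may take $\alpha\geq1$. By induction,
$\Mlocit A\alpha=\Mlocit P\alpha\oplus\Mlocit{P^\perp}\alpha$, so the second summand is an \AW*.
If $P^\perp\ne0$, Proposition~\ref{prop:tree} provides a non-zero projection $p\in P^\perp$ such that $pP^\perp p$ is a separable \AW*.
By Lemma~\ref{lem:dual}~(i), this corner contains a non-zero projection $q$ with $qP^\perp q=\CC q$, although $P^\perp$ is antiliminal.
Hence $P^\perp=0$, which is~(c).
\end{proof}

Combining Theorem~\ref{thm:tower} with Corollary~\ref{cor:separable}, we arrive at a trichotomy.

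\begin{corol}\label{cor:trichotomy}
Every separable \C*\/ $A$ satisfies exactly one of the following statements.
\begin{enumerate}[\rm(i)]
\item $A$ has an essential ideal as in Corollary~\ref{cor:separable}~{\rm(d)}, and\/ $\mloc=\ol A=I(A)$.
\item $A$ has no such ideal but has an essential postliminal ideal, and
\[
\mloc\ne\Mlocit A2=\ol A=I(A).
\]
\item $A$ has no essential postliminal ideal, and no\/ $\Mlocit A\alpha$ is equal to\/ $\ol A$ or to\/ $I(A)$.
\end{enumerate}
\end{corol}

\begin{thebibliography}{99}

\bibitem{AM03} P.~Ara and M.~Mathieu, \textit{Local multipliers of C*-algebras}, Springer-Verlag, London, 2003.

\bibitem{AM06} P.~Ara and M.~Mathieu, \textit{A not so simple local multiplier algebra}, J.~Funct. Anal. \textbf{237} (2006), 721--737.

\bibitem{AM08} P.~Ara and M.~Mathieu, \textit{Maximal C*-algebras of quotients and injective envelopes of C*-algebras},
Houston J. Math. \textbf{34} (2008), 827--872.

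\bibitem{AM11} P.~Ara and M.~Mathieu, \textit{When is the second local multiplier algebra of a C*-algebra equal to the first?},
Bull. London Math. Soc. \textbf{43} (2011), 1167--1180; arXiv:1008.4852.

\bibitem{AF} M.~Argerami and D.~R.~Farenick, \textit{Injective envelopes of separable C*-algebras}, arXiv:math/0506309.

\bibitem{AFM09} M.~Argerami, D.~R.~Farenick and P.~Massey, \textit{The gap between local multiplier algebras of C*-algebras},
Q.~J. Math. \textbf{60} (2009), 273--281.

\bibitem{AFM12} M.~Argerami, D.~R.~Farenick and P.~Massey, \textit{Injective envelopes and local multiplier algebras of some spatial
continuous trace C*-algebras}, Q.~J. Math. \textbf{63} (2012), 1--20.

\bibitem{Ber} S.~K.~Berberian, \textit{Baer *-rings}, Springer-Verlag, Berlin, 1972.

\bibitem{Dav} K.~R.~Davidson, \textit{C*-algebras by example}, Fields Inst. Monographs \textbf{6}, Amer. Math. Soc., Providence, RI, 1996.

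\bibitem{Dix} J.~Dixmier, \textit{C*-algebras}, North-Holland, Amsterdam, 1977.

\bibitem{Fell} J.~M.~G.~Fell, \textit{The structure of algebras of operator fields}, Acta Math. \textbf{106} (1961), 233--280.

\bibitem{Frank} M.~Frank, \textit{Injective envelopes and local multiplier algebras of C*-algebras}, Int. Math. J. \textbf{1} (2002), 611--620;
arXiv:math/9910109.

\bibitem{FP} M.~Frank and V.~I.~Paulsen, \textit{Injective envelopes of C*-algebras as operator modules},
Pacific J. Math. \textbf{212} (2003), 57--69; arXiv:math/0106131.

\bibitem{Gog} I.~Gogi\'c, \textit{The local multiplier algebra of a C*-algebra with finite dimensional irreducible representations},
J.~Math. Anal. Appl. \textbf{408} (2013), 789--794.

\bibitem{Ham79} M.~Hamana, \textit{Injective envelopes of C*-algebras}, J.~Math. Soc. Japan \textbf{31} (1979), 181--197.

\bibitem{Ham81} M.~Hamana, \textit{Regular embeddings of C*-algebras in monotone complete C*-algebras},
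J.~Math. Soc. Japan \textbf{33} (1981), 159--183.

\bibitem{Ped79} G.~K.~Pedersen, \textit{C*-algebras and their automorphism groups}, Academic Press, London, 1979.

\bibitem{Som} D.~W.~B.~Somerset, \textit{The local multiplier algebra of a C*-algebra.~II}, J.~Funct. Anal. \textbf{171} (2000), 308--330.

\end{thebibliography}

\end{document}
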